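\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\hN}{\widehat N}
\newcommand{\hS}{\widehat S}
\newcommand{\hM}{\widehat M}
\newcommand{\hX}{\widehat X}
\newcommand{\tv}[1]{\|#1\|_{TV}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\numberwithin{equation}{section}

\begin{document}
\title{Sharp ergodicity and the slow-fast limit of a piecewise deterministic prey-predator model}
\author{Claude}
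\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Costa's prey-predator model, in which the prey form a birth and death process and the predator density solves a logistic equation accelerated by a factor $1/\e$. When the invasion rate $\Lambda$ of the predators is positive, we prove exponential ergodicity uniformly in $\e$, in the initial prey number and in large initial densities. From small densities there is a cutoff with a Gaussian profile. When $\Lambda=0$, the process is null recurrent and the mean predator density is of exact order $t^{-1/2}$. We then identify the slow-fast limit for all parameters, with or without migration. In general it is a fluid queue and not the averaged birth and death process. For $\Lambda>0$ the invariant measures converge to that of the limit, at the exact rate $\e$ or $\e\log(1/\e)$. This proves the convergence that Costa observed numerically and determines for which parameters it holds.
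\end{abstract}

\section{Introduction}
In a forest attacked by insects, the prey are few and slow while the predators are numerous and fast. Costa \cite{Costa} described such a community by a piecewise deterministic Markov process \cite{Davis}. The prey number jumps, and the predator density follows a differential equation on a time scale $\e$ which represents the predator mass.

The first main theorem of \cite{Costa} asserts exponential ergodicity for fixed $\e$. Costa and Strickler \cite{CS} pointed out that it needs an extra hypothesis preventing the extinction of the predators, and repaired it with the theory of stochastic persistence \cite{Benaim}. In this theory (see also \cite{HN}) the outcome is decided by the sign of an invasion rate $\Lambda$. We claim no novelty for this dichotomy at fixed $\e$. In the critical case, the general method of Nguyen and Strickler \cite{NS} gives extinction in time average. Convergence in law under extinction is the subject of \cite{BHT}.

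The second main theorem of \cite{Costa} is an averaging principle on bounded time intervals. It assumes that a single prey individual sustains the predators. Two questions were left open there: the convergence of the invariant measures as $\e\to0$, which was seen in simulations, and the identification of the limit when the prey may die out and return by migration. The averaging theorems of \cite{Kurtz,Genadot,KSV} identify the limit when the fast dynamics forgets its starting point. This fails here as soon as the predators can become exponentially rare. Related results are known for invariant measures under slow autonomous switching \cite{MSS}, and for uniform in time averaging of diffusions \cite{XZ}.

In this paper we make the ergodic theorem uniform in $\e$, find its sharp dependence on a small initial density, and obtain the exact decay at criticality. We also answer both open questions, with the optimal rate. We work with the variable $-\e\log H$, where $H$ is the predator density. Such logarithmic scales are common in adaptive dynamics \cite{DM,CMT}. In this variable the model extends to $\e=0$, where it becomes a fluid queue in the sense of \cite{AMS,Asmussen} whose modulating rates change when the queue is empty.

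Section \ref{sec:model} contains the model, the results and some first estimates. Section \ref{sec:erg} deals with the long time behavior and Section \ref{sec:av} with the limit $\e\to0$. Section \ref{sec:disc} interprets the results and lists what remains open.

\section{Model and main results}\label{sec:model}
\subsection{The piecewise deterministic model}
Fix $b,c,B,r,C>0$ and $d,D\ge0$. We treat both versions of the model of \cite{Costa} at once. In the original one $n_0=1$ and $m=0$. In the one with migration $n_0=0$ and $m>0$. For $n\in\Sp=\{n_0,n_0+1,\dots\}$ put
\[
b_n=bn+m,\quad d_n=n(d+cn)\un_{n>n_0},\quad B_n=Bn\un_{n>n_0},\quad a_n=rBn-D,\quad h_n^*=a_n^+/C .
\]
The prey number $N$ increases by one at rate $b_N$ and decreases by one at rate $d_N+B_NH$. For $\e\in(0,1]$ the predator density solves $\e\dot H=H(a_N-CH)$, with $H_0>0$. The variable $X=-\e\log H$ then satisfies
\begin{equation}\label{ode}
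\dot X=CH-a_N .
\end{equation}
We describe the community by $Z^\e=(N,X)$, with values in $E_\e=\Sp\times\R$, and recover $H=e^{-X/\e}$.

For $\e=0$ we let $E_0=\Sp\times\R_+$. While $N=n$, the variable $X$ follows the flow $x\mapsto(x-a_nt)^+$, and we set
\[
H=h^*_N\un_{X=0}.
\]
The prey rates are as above, and \eqref{ode} still holds for the right derivative. Thus for every $\e\in[0,1]$ the process $Z^\e$ has generator
\[
\Acal f=(CH-a_n)\partial_xf+b_n\bigl(f(n+1,x)-f(n,x)\bigr)+(d_n+B_nH)\bigl(f(n-1,x)-f(n,x)\bigr).
\]
We write $P^\e_t$ for its semi-group, and drop $\e$ when no confusion can arise.

Two birth and death processes with birth rates $b_n$ play a role. The \emph{averaged process} $\bar N$ of \cite{Costa} has death rates $d_n+B_nh_n^*$. We denote its invariant probability by $\bar\mu$ and set $\bar\pi=\sum_n\bar\mu_n\delta_{(n,h_n^*)}$. If $a_{n_0}\ge0$ and $X^0_0=0$, then $X^0\equiv0$ and $N^0=\bar N$.

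The \emph{predator-free process} $\hN$ has death rates $d_n$, generator $L$ and invariant probability $\mu_n\propto\prod_{j=n_0+1}^nb_{j-1}/d_j$. The invasion rate is
\[
\Lambda=\sum_n\mu_na_n>a_{n_0}.
\]
For a sequence $f$ with at most linear growth, define $g_f$ by $g_f(n_0)=0$ and
\begin{equation}\label{poisson}
\nabla g_f(n):=g_f(n)-g_f(n-1)=\frac1{\mu_nd_n}\sum_{j\ge n}\mu_j\bigl(f_j-\mu(f)\bigr),\qquad n>n_0,
\end{equation}
with $\nabla g_f(n_0)=0$. With $g=g_a$, we put
\[
\kappa(n)=C+B_n\nabla g(n),\qquad \Gamma(n)=b_n\nabla g(n+1)^2+d_n\nabla g(n)^2,\qquad\sigma^2=\mu(\Gamma).
\]
We will see that $\kappa$ and $\Gamma$ are bounded above and below by positive constants.

The letters $K$ (large) and $p,\gamma$ (small) denote positive constants which may change from line to line. They depend on the parameters of the model, but on $\e$ or on the initial state only when a subscript says so. We use $\tv{\nu-\nu'}=\sup_A|\nu(A)-\nu'(A)|$.

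\subsection{Main results}
\begin{theorem}\label{thm:erg}
Assume $\Lambda>0$. For each $\e\in[0,1]$, the process $Z^\e$ has a unique invariant probability $\pi^\e$ on $E_\e$.
\begin{enumerate}[(i)]
\item For every $\lambda\in(0,\Lambda)$ there are $R,\gamma>0$ such that, for all $\e\in[0,1]$, $z=(n,x)\in E_\e$ and $t\ge0$,
\[
\tv{P_t^\e(z,\cdot)-\pi^\e}\le R\exp\bigl(-\gamma(t-x^+/\lambda)\bigr).
\]
\item Fix $n\in\Sp$ and $s\in\R$, and let $t(x)=x/\Lambda+s\sigma\sqrt{x/\Lambda^3}$. With $\Phi$ the standard Gaussian distribution function,
\[
\lim_{x\to\infty}\tv{P^\e_{t(x)}((n,x),\cdot)-\pi^\e}=1-\Phi(s),\quad\text{uniformly in }\e\in[0,1].
\]
In particular (i) is false for every $\lambda\ge\Lambda$.
\end{enumerate}
\end{theorem}
In terms of the initial density $h$, the bound in (i) is $Re^{-\gamma t}\max(1,h^{-\e\gamma/\lambda})$. The factor $n+h/r$ of \cite[Theorem 2.2]{Costa} has disappeared. By (ii), a negative power of $h$ is unavoidable near $h=0$.

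\begin{theorem}\label{thm:crit}
Assume $\Lambda\le0$. Let $\omega(t)=t^{-1/2}$ if $\Lambda=0$, and $\omega(t)=e^{-\gamma t}$ for a suitable $\gamma>0$ if $\Lambda<0$.
\begin{enumerate}[(i)]
\item There is no invariant probability on $E_\e$. For all $\e\in[0,1]$, $z\in E_\e$, $j\in\Sp$ and $t\ge2$,
\[
\E_z(H_t)\le K\omega(t),\qquad|\Pro_z(N_t=j)-\mu_j|\le K_j\,\omega(t).
\]
\item Let $\Lambda=0$, and fix $\e\in[0,1]$ and $z\in E_\e$. The process is Harris recurrent, and $\limsup_tH_t>0$ almost surely. As $t\to\infty$, $(X_{ut}/\sqrt t)_{u\ge0}$ converges in law to $\sigma|W|$, where $W$ is a Brownian motion, and
\[
\sqrt t\;\E_z\bigl(\kappa(N_t)H_t\bigr)\longrightarrow\frac{\sigma}{\sqrt{2\pi}} .
\]
In particular $\E_z(H_t)$ is of exact order $t^{-1/2}$.
\end{enumerate}
\end{theorem}

We turn to the limit $\e\to0$. Its speed is
\[
\eta_\e=\begin{cases}\e&\text{if }a_n\ne0\text{ for all }n\in\Sp,\\ \e\log(e/\e)&\text{otherwise.}\end{cases}
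\]
We measure the distance between $Z^\e$ and $Z^0$ on a time interval by
\[
F_{s,t}=1\wedge\Bigl(\sup_{u\in[s,t]}\bigl(|N_u^\e-N^0_u|+|X^\e_u-X^0_u|\bigr)+\int_s^t|H_u^\e-H_u^0|\,du\Bigr).
\]

\begin{theorem}\label{thm:av}
Let $\e\in(0,1]$. Let $Z^\e$ and $Z^0$ start from $(n,x^\e)$ and $(n,x^0)$, and be coupled as in Section \ref{sec:path}. Put $\epsilon_0=\eta_\e+|x^\e-x^0|$.
\begin{enumerate}[(i)]
\item For all parameters and all $t\ge0$, $\ \E(F_{0,t})\le K(1+n)^3(1+t)^3\epsilon_0$.
\item If $\Lambda\ne0$ and $n,x^\e,x^0\le A$, then $\ \sup_{t\ge0}\E(F_{t,t+1})\le K_A\,\epsilon_0$.
\end{enumerate}
\end{theorem}
A fixed initial density $h$ corresponds to $x^\e=-\e\log h$ and $x^0=0$. Since $F_{0,t}=1$ when the prey paths differ, (i) bounds the total variation distance between their laws. When $a_{n_0}>0$, this adds a rate to the averaging theorem of \cite{Costa}. Conditioning on the initial state also removes its moment assumptions.

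Let $\Pi^\e$ be the law of $(N,H)$ under $\pi^\e$. We use the distance
$\Wcal=\inf\E\bigl(1\wedge(|N-N'|+|H-H'|)\bigr)$, where the infimum is over couplings. It metrizes weak convergence.

\begin{theorem}\label{thm:inv}
Assume $\Lambda>0$.
\begin{enumerate}[(i)]
\item For all $\e\in(0,1]$, $\quad p\,\eta_\e\le\Wcal(\Pi^\e,\Pi^0)\le K\eta_\e$.
\item If $a_{n_0}\ge0$, then $\Pi^0=\bar\pi$. If $a_{n_0}<0$, then the prey marginal of $\Pi^0$ differs from $\bar\mu$ and dominates it stochastically.
\end{enumerate}
Hence $\Pi^\e\to\bar\pi$ if and only if $rB\ge D$ in the original model, and if and only if $D=0$ in the model with migration.
\end{theorem}

\subsection{Pathwise construction and first properties}\label{sec:path}
We use the construction of \cite{Costa}. Let $Q_1,Q_2$ be independent Poisson measures on $\R_+^2$ with Lebesgue intensity. An atom $(s,u)$ of $Q_1$ produces a birth if $u\le b_{N_{s-}}$. An atom of $Q_2$ produces a death if $u\le d_{N_{s-}}+B_{N_{s-}}H_{s-}$. The same measures drive $\hN$ and all the processes $Z^\e$, from all initial states. Domination by a linear birth process excludes explosion. If $N_0\le\hN_0$, then $N\le\hN$ at all times. Unless stated otherwise, $Z_0=(n,x)$ and $\hN_0=n$.

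Let $S_t=\int_0^ta_{N_s}ds$, and define $\hS$ from $\hN$ in the same way. For $\e>0$ the equation for $1/H=e^{X/\e}$ is linear, so
\begin{equation}\label{explicit}
\begin{aligned}
e^{X_t/\e}&=e^{(x-S_t)/\e}+\frac C\e\int_0^te^{(S_s-S_t)/\e}ds&&(\e>0),\\
X_t&=\max\Bigl(x-S_t,\ \sup_{s\le t}(S_s-S_t)\Bigr)&&(\e=0).
\end{aligned}
\end{equation}
Thus $H_t$ is nonincreasing in $x$ and nondecreasing in the prey path. Also
\begin{equation}\label{b1}
H_t\le e^{-X_t}\ \text{ if }X_t>0,\qquad x-\hS_t\le X_t\le x^++(C+D)t .
\end{equation}
If $s<t$ and $\bar a=\sup_{[s,t]}a_N^+$, then
\begin{equation}\label{b2}
H_t\le H_s\vee\frac{\bar a}C,\qquad H_t\le\frac1C\Bigl(\bar a+\frac1{t-s}\Bigr).
\end{equation}
The last bound follows from \eqref{explicit} and the inequality $1-e^{-y}\ge y/(1+y)$. Finally put
\[
\Xi_t=2+n+t+\#\{\text{births of $\hN$ in }[0,t]\}.
\]
On $[0,t]$, the process $N$ stays below $\Xi_t$ and has at most $2\Xi_t$ jumps.

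\begin{lemma}\label{lem:mom}
For integers $q\ge1$ we have $\|\Xi_t\|_q\le K_q(1+n)(1+t)$, and $\E(\hN_t^q+H_t^q)\le K_q$ for $t\ge1$. Moreover $\Pro(\hN_2=n_0)\ge p$. Any two copies of $\hN$ have coalesced by time $t$ with probability at least $1-Ke^{-\gamma t}$.
\end{lemma}
\begin{proof}
Since $Ln^q\le K_q-p_qn^{q+1}$, the function $y(t)=\E(\hN_t^q)$ satisfies $y'\le K_q-p_qy^{1+1/q}$. Hence $y(t)\le K_q(1+\min(n^q,t^{-q}))$. By comparison with the linear birth process, the number of births in $[s,s+1]$ has $L^q$ norm at most $K_q(1+\|\hN_s\|_q)$. This bounds $\Xi_t$, and also $H_t$ through \eqref{b2} with $s=t-1/2$.

By Markov's inequality $\hN_1\le K$ with probability at least $1/2$, so $\Pro(\hN_2=n_0)\ge p$. Two copies have coalesced as soon as the upper one is at $n_0$. The Markov property at even times concludes the proof.
\end{proof}

Since $\mu_nb_n=\mu_{n+1}d_{n+1}$, formula \eqref{poisson} gives $Lg_f=\mu(f)-f$. If $f$ is nondecreasing, then so is $g_f$, and $\nabla g(n)>0$ for $n>n_0$. As $\mu_{n+1}/\mu_n=O(1/n)$, we have $\nabla g_f(n)=O(n^{-2})$ for bounded $f$, and $\nabla g(n)\sim rB/(cn)$. It follows that
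\[
0\le g(n)\le K\log(2+n),\qquad C\le\kappa\le K,\qquad p\le\Gamma\le K .
\]
Combining $\Acal g=\Lambda-a_n-B_n\nabla g(n)H$ with \eqref{ode}, we get
\begin{equation}\label{dec}
X_t-g(N_t)=x-g(n)-\Lambda t-M_t+\ell_t,\qquad\ell_t=\int_0^t\kappa(N_s)H_s\,ds .
\end{equation}
Here $M$ is a martingale with bounded jumps, and
$\langle M\rangle_t=\int_0^t\bigl(\Gamma(N_s)+B_{N_s}\nabla g(N_s)^2H_s\bigr)ds$. Without predators, the same computation gives
\begin{equation}\label{decfree}
\hS_t=\Lambda t+\hM_t+g(n)-g(\hN_t),\qquad\langle\hM\rangle_t=\int_0^t\Gamma(\hN_s)\,ds\le Kt .
\end{equation}

\begin{lemma}\label{lem:free}
Let $x>l\ge1$, $\hX=x-\hS$ and $\tau_l=\inf\{s:\hX_s\le l\}$. Outside an event of probability at most $K(1+n)(1+t)^2e^{-l}$, we have
\[
N_s=\hN_s\quad\text{and}\quad0\le X_s-\hX_s\le Cte^{-l}\qquad\text{for all }s\le t\wedge\tau_l .
\]
If $\e=0$, then $X=\hX$ on this interval.
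\end{lemma}
\begin{proof}
By \eqref{b1}, $H\le e^{-l}$ on $[0,\tau_l]$, and $H=0$ there if $\e=0$. The two prey processes separate at rate $B_NH\le B\,\Xi_te^{-l}$. Until they do, $X_s-\hX_s=C\int_0^sH_u\,du$.
\end{proof}

\section{Ergodic properties}\label{sec:erg}
\subsection{Known results}
We use Harris' theorem in the following quantitative form.
\begin{thmx}[Hairer and Mattingly \cite{HM}]\label{thm:harris}
Let $P$ be a Markov kernel and $V\ge0$ a function with $PV\le\rho V+K_0$, where $\rho<1$. Suppose that $P(z,\cdot)\ge p_0\nu$ for all $z\in\{V\le R_0\}$, where $\nu$ is a probability, $p_0>0$ and $R_0>2K_0/(1-\rho)$. Then $P$ has a unique invariant probability $\pi$, it satisfies $\pi(V)\le K_0/(1-\rho)$, and
$\tv{P^j(z,\cdot)-\pi}\le R_1\rho_1^j(1+V(z))$. The constants $R_1$ and $\rho_1<1$ depend only on $\rho,K_0,R_0,p_0$.
\end{thmx}
We also use three classical facts. In the first two, $M$ is a martingale with $M_0=0$ and jumps bounded by $K$.
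\begin{enumerate}[(a)]
\item If $\langle M\rangle_t/t\to\sigma^2$ in probability, then $(M_{ut}/\sqrt t)_{u\ge0}$ converges in law to $\sigma W$ \cite[Theorem 7.1.4]{EK}.
\item If $\langle M\rangle_t\le Kt$, then $\Pro(\sup_{s\le t}M_s\ge y)\le\exp\bigl(-y^2/(2K(t+y))\bigr)$ for $y>0$ \cite{DvZ}.
\item Standardized sums of i.i.d.\ variables with a density and a finite variance converge to the Gaussian law in total variation \cite{Prokhorov}.
\end{enumerate}

\subsection{Synchronization and minorization}
Let $n_*=\min\{n\in\Sp:a_n>0\}$, and put
\[
\alpha=a_{n_*},\quad\alpha'=a_{n_*+1},\quad y=C/\alpha,\quad y'=C/\alpha',\quad w_0=\min(1/3,\alpha'/8).
\]
Define $\Rcal_0=\{(n_*,0)\}$ and, for $\e>0$,
\[
\Rcal_\e=\bigl\{(n_*,x):\ e^{x/\e}=y+w(y-y')\text{ with }|w|\le w_0\bigr\}.
\]
On $\Rcal_\e$ we have $1/H\in[2y/3,4y/3]$ and $|x|\le K\e$.

\begin{lemma}\label{lem:sync}
For every $A\ge0$ there are $T\ge4$ and $p_A>0$ with the following property. For all $\e,\e'\in[0,1]$ and all initial states $(n,x)\in E_\e$, $(n',x')\in E_{\e'}$ with $x,x'\le A$,
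\[
\Pro\bigl(Z^\e_T\in\Rcal_\e,\ Z^{\e'}_T\in\Rcal_{\e'}\bigr)\ge p_A .
\]
\end{lemma}
\begin{proof}
Start $\hN$ from $n\vee n'$. With probability at least $p$ we have $\hN_2=n_0$, and then both prey numbers equal $n_0$ at time $2$. Consider the following independent event, which has positive probability:
\begin{itemize}
\item $Q_1$ has exactly $n_*-n_0$ atoms in $(3,4]\times[0,b_{n_0}]$, and no other atom in $(2,T]\times[0,b_{n_*}]$;
\item $Q_2$ has no atom in $(2,T]\times[0,d_{n_*}+B_{n_*}(\alpha+1)/C]$.
\end{itemize}
On these two events each prey number stays at $n_0$ during $[2,3]$. By \eqref{b2}, $H\le(\alpha+1)/C$ from time $3$ on, as long as $N\le n_*$. Hence no death occurs, and $N=n_*$ on $[4,T]$. By \eqref{b1}, $X_4\le A'=A+4(C+D)$. For $\e>0$ this gives
\[
|e^{X_T/\e}-y|\le(e^{A'/\e}+y)e^{-\alpha(T-4)/\e}.
\]
For $T$ large, this is at most $w_0(y-y')$ for all $\e\in(0,1]$. For $\e=0$ we have $X_T\le(A'-\alpha(T-4))^+=0$.
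\end{proof}

\begin{lemma}\label{lem:minor}
There are probabilities $\nu_\e$ such that $P^\e_1(z,\cdot)\ge p\,\nu_\e$ for all $\e\in[0,1]$ and $z\in\Rcal_\e$.
\end{lemma}
\begin{proof}
For $\e=0$, take $\nu_0=\delta_{(n_*,0)}$ and require that no jump occurs. Let $\e>0$, and consider the paths whose only jump in $[0,1]$ is a birth, at time $s$. Their rates are bounded, so $s$ has a sub-probability density at least $p$ on $(0,1)$. On such a path $N_1=n_*+1$ and
\begin{equation}\label{onejump}
\frac1{H_1}=y'+(y-y')\bigl(1+we^{-\alpha s/\e}\bigr)e^{-\alpha'(1-s)/\e}=y'+(y-y')e^{-\alpha'(1-U(s))/\e},
\end{equation}
where $U(s)=s+\frac\e{\alpha'}\log(1+we^{-\alpha s/\e})$. The choice of $w_0$ gives $|U(s)-s|\le1/4$ and $1/2\le U'\le3/2$. So $U(s)$ has a sub-probability density at least $2p/3$ on $[1/4,3/4]$. By \eqref{onejump}, $Z_1$ is a function of $U(s)$ which does not depend on $z$. Take for $\nu_\e$ the image under this function of the uniform law on $[1/4,3/4]$.
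\end{proof}

\subsection{Exponential ergodicity and cutoff}
Here $0<\lambda<\Lambda$, and the constants may depend on $\lambda$. Correcting a power of $1/H$ by the solution of a Poisson equation is a standard device in stochastic persistence. We truncate the corrector so that the result is bounded in $n$.

\begin{prop}\label{prop:lyap}
There are $\theta\in(0,1]$, $K_0>0$ and a function $V$ with $\frac12(e^{\theta x^+}-1)\le V(n,x)\le e^{\theta x^+}-1$ such that
\[
P^\e_tV\le e^{-\theta\lambda t}V+K_0\qquad\text{for all }\e\in[0,1],\ t\ge0 .
\]
\end{prop}
\begin{proof}
Choose $A$ so large that $f=a\wedge A$ satisfies $\mu(f)>\lambda$. The function $g_f$ is bounded and nonnegative. For small $\theta$, the function $\varphi=1-\theta g_f$ lies in $[1/2,1]$ and
\[
L\varphi-\theta a\varphi\le L\varphi-\theta f\varphi=-\theta\mu(f)+\theta^2fg_f\le-\theta\lambda\varphi .
\]
Put $V(n,x)=\varphi(n)(e^{\theta x}-1)^+$. For $x>0$,
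\[
\Acal V=e^{\theta x}(L\varphi-\theta a\varphi)-L\varphi+\theta H\bigl(C\varphi e^{\theta x}+(e^{\theta x}-1)B_n\nabla g_f(n)\bigr)\le-\theta\lambda V+K,
\]
because $He^{\theta x}\le1$ and both $L\varphi$ and $B_n\nabla g_f$ are bounded. For $x\le0$, the function $V$ vanishes for every $n$, and its right derivative along the flow is at most $C+D$. So $\Acal V\le-\theta\lambda V+K$ everywhere. Dynkin's formula applies, since $V$ is Lipschitz along the flows and, by \eqref{b1}, $V(Z)$ is bounded on bounded time intervals.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:erg}]
(i) Put $\rho=e^{-\theta\lambda}$ and fix $R_0>2K_0/(1-\rho)$. The set $\{V\le R_0\}$ is contained in some $\{x\le A\}$. Let $T$ be given by Lemma \ref{lem:sync}. By Lemma \ref{lem:minor} and Proposition \ref{prop:lyap}, Theorem \ref{thm:harris} applies to $P^\e_{T+1}$ with constants independent of $\e$. Let $\pi^\e$ be the invariant probability of this kernel. Each $\pi^\e P_s^\e$ is also invariant for it, and therefore equals $\pi^\e$. The distance to $\pi^\e$ is nonincreasing in time, so
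\[
\pi^\e(V)\le K,\qquad\tv{P_t^\e(z,\cdot)-\pi^\e}\le Ke^{-\gamma t}(1+V(z)).
\]
At time $t_0=x^+/\lambda$ we have $P^\e_{t_0}V(z)\le1+K_0$. The Markov property at $t_0$ gives (i) for $t\ge t_0$. For $t<t_0$ the bound is trivial once $R\ge1$.

(ii) Write $t=t(x)$, $l=x^{1/4}$ and $t'=t-x^{1/3}$. By \eqref{decfree} and (a), $(\hS_u-\Lambda u)/\sqrt u$ converges in law to $\sigma W_1$. Hence $\Pro(\hX_t>l)$ and $\Pro(\hX_{t'}>l)$ both tend to $1-\Phi(s)$. Since $X\ge\hX$ and $\pi^\e(X>l)\le Ke^{-\theta l}$, the distance is at least $1-\Phi(s)-o(1)$.

Conversely, by Lemma \ref{lem:free}, the event $\{\tau_l\le t',\ X_{\tau_l}\le l+1\}$ has probability at least $\Phi(s)-o(1)$. The strong Markov property at $\tau_l$ and (i) then bound the distance by
\[
1-\Phi(s)+o(1)+R\exp\bigl(-\gamma(x^{1/3}-(l+1)/\lambda)\bigr).
\]
None of the error terms depends on $\e$. Finally, for $s=1$ we have $t(x)-x/\Lambda\to\infty$ while the distance does not tend to $0$. This rules out $\lambda\ge\Lambda$ in (i).
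\end{proof}

\subsection{Decay of the predator density}
\begin{proof}[Proof of Theorem \ref{thm:crit}(i)]
\textsc{Step 1:} $\Lambda=0$. We use a monotonicity argument in the manner of Loynes \cite{Loynes}. Let $\widetilde N$ be a stationary copy of $\hN$, and $\widetilde S$ the associated integral. Let $X^{[s]},H^{[s]}$ be given by \eqref{explicit} for the prey path $\widetilde N$, started at time $s$ from $x=-\infty$. Then $H_t^{[s]}$ is nondecreasing in $s$. By stationarity, $\psi(t)=\E(H_t^{[0]})$ is nonincreasing.

By \eqref{explicit}, and because $\e\log(1+Ct/\e)$ increases with $\e$,
\[
X^{[0]}_t+\widetilde S_t\le\sup_{s\le t}\widetilde S_s+\log(1+Ct).
\]
For $t\ge1$ the right side has mean at most $K\sqrt t$, by \eqref{decfree} and Doob's inequality. Also $-X_1^{[0]}\le\log^+H_1^{[0]}$, which has bounded mean by \eqref{b2}. Integrating \eqref{ode} over $[1,t]$, we get
\[
C(t-1)\psi(t)\le C\int_1^t\psi(s)\,ds\le K\sqrt t .
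\]
Together with $\psi(1)\le K$, this gives $\psi(t)\le K/\sqrt t$ for $t\ge1$.

Now start from any $z$. If $\hN$ and $\widetilde N$ have coalesced by time $t/2$, then $N\le\widetilde N$ on $[t/2,t]$, and so $H_t\le H_t^{[t/2]}$. Lemma \ref{lem:mom} and the Cauchy--Schwarz inequality yield $\E_z(H_t)\le\psi(t/2)+Ke^{-\gamma t}$.

\smallskip\noindent\textsc{Step 2:} $\Lambda<0$. By \eqref{ode} and \eqref{decfree},
\[
X_t\ge|\Lambda|(t-1)-(\hM_t-\hM_1)-g(\hN_1)-\log^+H_1 .
\]
The last two terms have exponential tails, uniformly in $z$, by Lemma \ref{lem:mom}. With (b) this gives $\Pro_z(X_t\le|\Lambda|t/2)\le Ke^{-\gamma t}$. Then $\E_z(H_t)\le Ke^{-\gamma t}$ by \eqref{b1} and the Cauchy--Schwarz inequality.

\smallskip\noindent\textsc{Step 3:} the prey. Let $u(t)=\E(g(\hN_t)-g(N_t))\ge0$. Then $u(2)\le K$ and, since $g$ is Lipschitz,
\begin{equation}\label{uprime}
u'(t)\le-rB\,\E(\hN_t-N_t)+K\E(H_t)\le-\gamma u(t)+K\omega(t)\qquad\text{for a.e. }t\ge2.
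\end{equation}
Hence $u\le K\omega$, after decreasing the exponent in $\omega$ if $\Lambda<0$. For $j>n_0$ we have $\Pro(N_t<j\le\hN_t)\le u(t)/\nabla g(j)$, and the law of $\hN_t$ is within $Ke^{-\gamma t}$ of $\mu$. This gives the second bound.

An invariant probability would satisfy $H=0$ almost surely, by the first bound. It would also charge $\Rcal_\e$, by Lemma \ref{lem:sync}. This is impossible.
\end{proof}

\subsection{The critical case}
To pass from time averages to a fixed time, we need a smoothing property of $\hS$.

\begin{lemma}\label{lem:shift}
Fix $n,n'\in\Sp$. As $u\to\infty$, uniformly in $\xi\in\R$,
\[
\tv{\mathrm{Law}_n(\hN_u,\hS_u)-\mathrm{Law}_{n'}(\hN_u,\hS_u+\xi)}\le K|\xi|/\sqrt u+o(1).
\]
\end{lemma}
\begin{proof}
Suppose first that $n=n'$. Call an interval $[j,j+1]\subset[0,u]$, with $j$ an integer, \emph{good} if $\hN_j=n_0$ and $\hN$ jumps exactly once in it. By the ergodic theorem, there are at least $pu$ good intervals with probability $1-o(1)$.

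Condition on the set of good intervals and on the path outside their interiors. The positions of the jumps within the good intervals are then i.i.d., with a fixed density on $(0,1)$. The value $\hN_u$ is determined, and $\hS_u$ is a constant minus $rB$ times the sum of these positions. By (c), the conditional law of $\hS_u$ is within $o(1)$ of a Gaussian law with variance at least $pu$. Shifting such a law by $\xi$ changes it by at most $K|\xi|/\sqrt u$.

In general, couple the two copies. They coalesce in finite time, after which the difference between their integrals $\hS$ is constant. At time $u/2$, this difference and the common state form a tight family. The Markov property at $u/2$ reduces the claim to the first case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}(ii)]
\textsc{Step 1:} recurrence. Put $\xi=X-g(N)$, so that $\xi_t=\xi_0+\ell_t-M_t$. This process has bounded jumps, and $H\le e^{-\xi}$ when $\xi>0$. Since $\log(1+v)\le v-v^2/4$ for $|v|\le1/2$, there is a large $A$ such that
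\[
\Acal\log\xi\le\frac{Ke^{-\xi}}\xi-\frac{\Gamma(n)}{4\xi^2}\le-\frac p{\xi^2}\qquad\text{on }\{\xi\ge A\}.
\]
Let $\tau$ be the hitting time of $\{\xi\le A\}$. Started outside this set, $\log\xi_{t\wedge\tau}$ is a nonnegative supermartingale. So it is almost surely bounded, and $\int_0^\tau\xi_t^{-2}dt<\infty$. Hence $\tau<\infty$.

Now start with $\xi_0\le A$, and let $\rho=1\wedge\inf\{t:X_t\le0\}$. Since $H\le1$ before $\rho$, we have $\ell_\rho\le K$ and $\E(M_\rho^2)\le K$. If $X_\rho\le0$, then $X_1\le C+D$. Otherwise $\rho=1$ and $X_1\le A+\ell_\rho+|M_\rho|+g(N_1)$. Thus $\E(X_1^+)\le K$. By Lemma \ref{lem:sync}, the process is in $\Rcal_\e$ at a fixed later time with probability at least $p$.

By Lemma \ref{lem:minor} and the conditional Borel--Cantelli lemma, $\Rcal_\e$ and every set charged by $\nu_\e$ are almost surely visited at arbitrarily large times. This is Harris recurrence, and it gives $\limsup H_t>0$.

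\smallskip\noindent\textsc{Step 2:} scaling limit. By \eqref{uprime}, $\int_0^t\E(\hN_s-N_s+H_s)ds=O(\sqrt t)$. With the ergodic theorem for $\hN$, this gives $\langle M\rangle_t/t\to\sigma^2$ in $L^1$. So (a) applies to $M$.

By \eqref{dec} and \eqref{b2}, for $s\le t$,
\[
|X_s-\ell_s+M_s|\le K_z\log\Xi_t,\qquad X_s\ge-K_z\log\Xi_t .
\]
Hence $\ell_t\ge\sup_{s\le t}M_s-K_z\log\Xi_t$. Conversely, let $s$ be the last time in $[0,t]$ with $X_s\le\log(1+t)$, or $s=0$ if there is none. Then $\ell_t-\ell_s\le K$ by \eqref{b1}, and $\ell_s\le M_s+K_z\log\Xi_t$. Therefore
\[
\Bigl|\ell_t-\sup_{s\le t}M_s\Bigr|\le K_z\log\Xi_t .
\]
So $X_{ut}/\sqrt t$ converges to $\sigma(\sup_{s\le u}W_s-W_u)$, which has the law of $\sigma|W|$ by L\'evy's theorem. By Doob's inequality, $\sup_{s\le t}M_s/\sqrt t$ is bounded in $L^2$ for $t\ge1$. Hence
\begin{equation}\label{cesaro}
\E_z(\ell_t)\sim\sigma\sqrt{2t/\pi}.
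\end{equation}

\smallskip\noindent\textsc{Step 3:} flatness. Let $\phi=\kappa(N)H$, seen as a function on $E_\e$, and fix $\delta\in(0,1/2)$. Consider states $z'=(n',x')$ and $z''=(n'',x'')$ with
\begin{equation}\label{close}
n',n''\le1/\delta,\qquad x',x''\ge\delta\sqrt t,\qquad|x'-x''|\le\delta^2\sqrt t .
\end{equation}
We claim that, as $t\to\infty$ and uniformly over such states,
\begin{equation}\label{flat}
\sqrt t\,\bigl|P_{3t/4}\phi(z')-P_{3t/4}\phi(z'')\bigr|\le K\sqrt\delta+o(1).
\end{equation}
Put $u=\delta^3t$ and $v=3t/4-u\ge t/2$. Let $G=P_v\phi$, extended by $0$ outside $E_\e$. By part (i), $0\le G\le K/\sqrt t$.

Suppose $\e>0$, and start two copies from $(j,x_1)$ and $(j,x_2)$, with $|x_1-x_2|\le1$. As long as their prey agree, $|X-X'|$ decreases at speed $C|H-H'|$. The prey separate at rate $B_N|H-H'|$, so they separate before $v$ with probability at most $K\E(\Xi_v)|x_1-x_2|$. If they do not, then $|H_v-H_v'|\le K_\e H_v|x_1-x_2|$. By the Cauchy--Schwarz inequality,
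\begin{equation}\label{holder}
|G(j,x_1)-G(j,x_2)|\le K_\e\bigl((1+j)(1+v)|x_1-x_2|\bigr)^{1/2}.
\end{equation}

Apply Lemma \ref{lem:free} from $z'$, with $l=\delta\sqrt t/2$. By \eqref{decfree} and Doob's inequality, $\Pro(\tau_l\le u)\le K\delta+o(1)$. The errors in that lemma decay faster than any power of $t$. Using \eqref{holder} if $\e>0$, and $X=\hX$ if $\e=0$, we obtain
\[
\sqrt t\,\bigl|P_uG(z')-\E_{n'}G(\hN_u,x'-\hS_u)\bigr|\le K\delta+o(1).
\]
The same holds for $z''$. Since $|x'-x''|/\sqrt u\le\sqrt\delta$, Lemma \ref{lem:shift} gives \eqref{flat}.

\smallskip\noindent\textsc{Step 4:} conclusion. By Step 2 and Lemma \ref{lem:mom}, the pair $(Z_{t/4},Z_{t/4+s})$ satisfies \eqref{close} with probability at least $1-K\delta-o(1)$, uniformly in $s\in[0,\delta^5t]$. Since $0\le P_{3t/4}\phi\le K/\sqrt t$, the Markov property and \eqref{flat} give
\[
\sup_{0\le s\le\delta^5t}\sqrt t\,|P_{t+s}\phi(z)-P_t\phi(z)|\le K\sqrt\delta+o(1).
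\]
By \eqref{cesaro}, the average of $\sqrt t\,P_{t+s}\phi(z)$ over $s\in[0,\delta^5t]$ tends to $\sigma\sqrt{2/\pi}\,(\sqrt{1+\delta^5}-1)/\delta^5$. Letting $\delta\to0$ yields $\sqrt t\,P_t\phi(z)\to\sigma/\sqrt{2\pi}$.
\end{proof}

\section{Re-scaling the predator dynamics}\label{sec:av}
\subsection{Convergence toward the fluid queue}
Let $Z^\e$ and $Z^0$ be as in Theorem \ref{thm:av}. Put $\Delta=X^\e-X^0$ and $\zeta=\inf\{t:N_t^\e\ne N_t^0\}$. Everything rests on the following pathwise estimate.

\begin{lemma}\label{lem:path}
For $t\le\zeta$,
\[
|\Delta_t|+C\int_0^t|H_s^\e-H_s^0|\,ds\le|\Delta_0|+K\eta_\e\Xi_t^2 .
\]
\end{lemma}
\begin{proof}
Before $\zeta$ we have $\dot\Delta=C(H^\e-H^0)$. Let $J$ be the set of times at which $\Delta\,(H^\e-H^0)\ge0$. Almost everywhere,
\[
\frac d{dt}|\Delta|+C|H^\e-H^0|\le2C|H^\e-H^0|\un_J .
\]
We integrate the right side over an interval of length $u$ on which the prey number is equal to some $j$. This interval has at most two parts.

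On the first part, $H^0=0$ and $X^0$ is nonnegative and affine, with slope $-a_j$. At times in $J$ we have $X^\e\ge X^0\ge0$. If $a_j\ne0$, then
\[
\int H^\e\un_J\le\int e^{-X^0/\e}\le\e/|a_j|\le K\e .
\]
If $a_j=0$, then $1/H^\e$ grows at speed $C/\e$, and $H^\e\le1$ on $J$. Hence
\[
C\int H^\e\un_J\le\e\log(1+Cu/\e)\le K\eta_\e(1+u).
\]

The second part occurs only if $a_j>0$. On it, $X^0=0$ and $H^0=h_j^*$. Then $\Delta=X^\e$ moves monotonically toward $x_j=-\e\log h_j^*$, and the times in $J$ are those at which $\Delta$ lies between $0$ and $x_j$. So
\[
C\int|H^\e-H^0|\un_J=\int|\dot\Delta|\un_J\le|x_j|\le K\e(1+j).
\]
It remains to sum over at most $2\Xi_t+1$ intervals, using $j\le\Xi_t$ and $t\le\Xi_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:av}]
\textsc{Step 1:} bounded intervals. The compensator of $\un_{\zeta\le t}$ is
$I_t=\int_0^{t\wedge\zeta}B_{N_s^0}|H^\e_s-H^0_s|\,ds$. By Lemma \ref{lem:path},
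\begin{equation}\label{basic}
I_t\le K\epsilon_0\Xi_t^3,\qquad F_{0,t}\le\un_{\zeta\le t}+K\epsilon_0\Xi_t^2 .
\end{equation}
Taking expectations proves (i).

\smallskip\noindent\textsc{Step 2:} $\Lambda<0$. We may assume $|\Delta_0|\le1$. Then $X^\e$ and $X^0$ both stay above $-1-\hS$. Let $\rho$ be the last time $t$ at which $-1-\hS_t\le1+|\Lambda|t/2$. By \eqref{decfree} and (b), $\Pro(\rho\ge j)\le K_Ae^{-\gamma j}$. The Cauchy--Schwarz inequality then gives $\E(\Xi_\rho^3)\le\sum_j\E(\Xi_{j+1}^3\un_{\rho\ge j})\le K_A$.

For $t>\rho$ we have $H^0_t=0$ and $H_t^\e\le\e e^{-|\Lambda|t/2}$. Consequently
\[
I_\infty\le K\epsilon_0\Xi_\rho^3+K\e\int_0^\infty\Xi_te^{-|\Lambda|t/2}dt,\qquad F_{0,\infty}\le\un_{\zeta<\infty}+K\epsilon_0\Xi_\rho^2 .
\]
So $\E(F_{0,\infty})\le K_A\epsilon_0$, which is stronger than (ii).

\smallskip\noindent\textsc{Step 3:} $\Lambda>0$, return times of the pair. Take $\lambda=\Lambda/2$ in Proposition \ref{prop:lyap}, and let $\rho=e^{-\theta\lambda}$. Put
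\[
\mathbf Z=(Z^\e,Z^0),\qquad\mathbf V(z,z')=V(z)+V(z'),\qquad\Rcal=\Rcal_\e\times\Rcal_0,\qquad R_0=4K_0/(1-\rho).
\]
In this step the two initial prey numbers may differ. By Lemma \ref{lem:sync}, there are $T$ and $p_0>0$ such that $\Pro(\mathbf Z_T\in\Rcal)\ge p_0$ whenever $\mathbf V(\mathbf Z_0)\le R_0$. Moreover $\E\mathbf V(\mathbf Z_T)\le\rho\mathbf V(\mathbf Z_0)+2K_0$. With $\beta=p_0/(4K_0)$, and $\mathbf V$ evaluated at $\mathbf Z_0$ on the right,
\[
\E\bigl((1+\beta\mathbf V(\mathbf Z_T))\un_{\mathbf Z_T\notin\Rcal}\bigr)\le
\begin{cases}1-p_0/2+\rho\beta\mathbf V&\text{if }\mathbf V\le R_0,\\ 1+\frac{1+\rho}2\beta\mathbf V&\text{if }\mathbf V>R_0.\end{cases}
\]
Both bounds are at most $\rho'(1+\beta\mathbf V)$ for some $\rho'<1$. By iteration, $\tau=\min\{jT:j\ge1,\ \mathbf Z_{jT}\in\Rcal\}$ satisfies
\begin{equation}\label{tail}
\Pro(\tau>t)\le K(1+\mathbf V(\mathbf Z_0))e^{-\gamma t}.
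\end{equation}

\smallskip\noindent\textsc{Step 4:} $\Lambda>0$, the error before $\tau$. We claim that
\begin{equation}\label{cycle}
\E(F_{t,t+1}\un_{\tau>t})\le K_A\epsilon_0e^{-\gamma t}.
\end{equation}
By \eqref{basic}, \eqref{tail} and the Cauchy--Schwarz inequality, it suffices to bound $\Pro(\zeta\le t+1,\ \tau>t)$. By (i) we may assume that $t$ is large.

Fix a small $s\in(0,1)$, and let $t_1=T\lceil st/T\rceil\le t$. By \eqref{b1}, $\mathbf V(\mathbf Z_{t_1})\le K_Ae^{\theta(C+D)t_1}$. If $s$ is small enough, the Markov property at $t_1$ and \eqref{tail} give
\[
\Pro(\zeta\le st,\ \tau>t)\le K_Ae^{-\gamma t/2}\,\Pro(\zeta\le st)\le K_A\epsilon_0(1+t)^3e^{-\gamma t/2}.
\]
The event $\{\tau>st\}$ is determined at time $st$. Hence
\[
\Pro(st<\zeta\le t+1,\ \tau>t)\le\E\bigl(\un_{\tau>st}(I_{t+1}-I_{st})\bigr)\le K_A\epsilon_0(1+t)^3e^{-\gamma st/2}.
\]
This proves \eqref{cycle}, with a smaller $\gamma$.

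To finish, decompose according to the last time $jT\in[T,t]$ at which $\mathbf Z\in\Rcal$, if there is one. On $\Rcal$ both prey numbers equal $n_*$, and $|\Delta|\le K\e$. So the Markov property and \eqref{cycle} give
\[
\E(F_{t,t+1})\le K_A\epsilon_0e^{-\gamma t}+\sum_{1\le j\le t/T}K\eta_\e e^{-\gamma(t-jT)}\le K_A\epsilon_0 .\qedhere
\]
\end{proof}

\subsection{Convergence of the invariant measures}
\begin{proof}[Proof of Theorem \ref{thm:inv}]
\textsc{Step 1:} upper bound. Start both processes from $(n_0,0)$, and observe them at an independent uniform time in $[t,t+1]$. This couples the two laws of $(N,H)$ at a cost of at most $\E(F_{t,t+1})\le K\eta_\e$. As $t\to\infty$, these laws converge in total variation to $\Pi^\e$ and $\Pi^0$, by Theorem \ref{thm:erg}.

\smallskip\noindent\textsc{Step 2:} lower bound. The measure $\Pi^0$ is carried by $\Sigma=\bigcup_n\{(n,0),(n,h_n^*)\}$. So $\Wcal(\Pi^\e,\Pi^0)\ge\Pi^\e(1\wedge\mathrm{dist}(\cdot,\Sigma))$. Since $\pi^\e(V)\le K$, Lemma \ref{lem:sync} and invariance give $\pi^\e(\Rcal_\e)\ge p$. By invariance again, it suffices to show that
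\[
\E_z\bigl(1\wedge\mathrm{dist}((N_1,H_1),\Sigma)\bigr)\ge p\,\eta_\e\qquad\text{for }z\in\Rcal_\e .
\]
With probability at least $p\e$, the only jump in $[0,1]$ is a birth during $[1-\e,1]$. By \eqref{onejump}, the ratio $(1/H_1-y')/(y-y')$ then lies in $[\frac23e^{-\alpha'},\frac43]$. So $H_1$ lies in a fixed compact subset of $(0,h^*_{n_*+1})$. This gives the lower bound $p\e$.

If some $a_n$ vanishes, then $a_{n_*-1}=0$. Consider the paths whose only jump in $[0,1]$ is a death, at time $1-u$. The variable $u$ has a sub-probability density at least $p$ on $(0,1)$. On these paths $N_1=n_*-1$ and $1/H_1\le4y/3+Cu/\e$. The only point of $\Sigma$ at this prey level is $(n_*-1,0)$. So the expectation is at least
\[
p\int_0^1\frac{du}{K+Cu/\e}\ge p'\e\log(e/\e)
\]
for some constant $p'>0$.

\smallskip\noindent\textsc{Step 3:} the limit. If $a_{n_0}\ge0$, the set $\{x=0\}$ is invariant for $Z^0$, and $N^0=\bar N$ on it. Uniqueness of $\pi^0$ gives $\Pi^0=\bar\pi$.

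Let $a_{n_0}<0$, so that $n_*>n_0$. Let $\nu$ be the prey marginal of $\pi^0$, which charges every state, and put $q_n=\pi^0(X=0\mid N=n)$. Balancing the flows between $n-1$ and $n$ gives
\[
b_{n-1}\nu_{n-1}=(d_n+B_nh_n^*q_n)\nu_n,\qquad b_{n-1}\bar\mu_{n-1}=(d_n+B_nh_n^*)\bar\mu_n .
\]
We claim that $q_n<1$ for $n\ge n_*$. The state $(n_*,0)$ has positive mass. From it, with positive probability, the prey descend to $n_0$ and stay there for a unit of time, which raises $X$ by $|a_{n_0}|$. They may then climb to $n$ so quickly that $X$ is still positive. By invariance, $\pi^0(N=n,X>0)>0$, which proves the claim.

Therefore $\nu_n/\bar\mu_n$ is nondecreasing, and it increases strictly from $n_*-1$ on. So $\nu\ne\bar\mu$, and $\nu$ dominates $\bar\mu$ stochastically.
\end{proof}

\section{Discussion}\label{sec:disc}
The averaged process treats the predators as if they adjusted instantly to the prey number. Theorem \ref{thm:inv} shows that this is correct exactly when the smallest prey population does not make them decline exponentially. Otherwise, a period of scarce prey brings their density down to $e^{-x/\e}$, and the recovery takes a time of order $x$, however small $\e$ is. The prey grow freely during this delay, so the averaged model underestimates their stationary number. With migration, this happens as soon as $D>0$ and the predators persist.

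Three points remain open. First, we do not determine the best exponent $\gamma$ in Theorem \ref{thm:erg}. Second, when $a_{n_0}<0<\Lambda$, we characterize $\pi^0$ as the stationary law of the fluid queue but give no closed formula for it. Third, Theorem \ref{thm:av}(ii) excludes $\Lambda=0$. In that case, Theorems \ref{thm:crit}(i) and \ref{thm:av}(i) still show that the laws of $(N,H)$, averaged over $[t,t+1]$, converge as $\e\to0$ uniformly in $t$. We have not proved that this holds at the rate $\eta_\e$.

\end{document}
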